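# Helical Euler flows without decay: global well-posedness for bounded and growing vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Zhao proved that the helical Euler equation in the whole space is globally well-posed when the three-dimensional vorticity is bounded and integrable over a period. We remove the integrability assumption and relax boundedness to Yudovich's condition with respect to an exponentially decaying measure. This allows arbitrary logarithmic growth of the vorticity, on top of radial backgrounds that may grow linearly. Uniqueness holds among all solutions with axial vorticity in $L^4+L^\infty$, with a quantitative stability estimate. We also prove global existence for axial vorticity in $L^q+L^\infty$, for every $q>1$. In the unweighted class $L^1\cap L^\infty$, where Guo and Zhao left uniqueness open, we obtain well-posedness for a residual set of data.

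## 1. Introduction

### Setting

Let $D=\mathbb R^2\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, with points $(x,z)$. Put
$$r=|x|,\qquad \rho=\sqrt{1+r^2},\qquad x^\perp=(-x_2,x_1),\qquad \xi=(x_2,-x_1,1).$$
Let $R_\theta$ be the clockwise horizontal rotation by $\theta$. The flow of $\xi$ is $(x,z)\mapsto(R_\theta x,z+\theta)$. A function or vector field invariant under this flow is *helical*. A field $U$ is *swirl-free* if $U\cdot\xi=0$.

The vorticity of a helical swirl-free field has the form
$$\Omega=w^\sharp\xi,\qquad w^\sharp(x,z)=w(R_{-z}x).$$
We call $w$ the axial vorticity. Note that $|\Omega|=\rho|w^\sharp|$. Write $L^p_m=\{w:\rho^mw\in L^p(\mathbb R^2)\}$.

### Previous results

In domains with bounded cross-section, well-posedness is due to Dutrifoy [D] and Ettinger–Titi [ET]. In the whole space, the best results known to us are the following.

* **Existence.** Bronzi, Lopes Filho and Nussenzveig Lopes [BLN] treat compactly supported $L^p$ vorticity, $p>4/3$. Jiu, Li and Niu [JLN] treat $L^1\cap L^p$, $p>1$. Guo and Zhao [GZ] construct Lagrangian solutions for $w_0\in L^1\cap L^\infty$.
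* **Uniqueness and continuous dependence.** These hold in $L^1_1\cap L^\infty_1$ by [GZ, Theorem 1.1]. The recent uniqueness theorem of Ding, Li and Niu for exterior cylinders [DLN, Theorem 2.4] uses the same weighted hypothesis.

All these results require integrable axial vorticity.

### New results

For $1<q\le4$ let $X_q=L^q(\mathbb R^2)+L^\infty(\mathbb R^2)$, with the rearrangement-invariant norm
$$\|w\|_{X_q}=\sup_{|A|\le1}\|w\|_{L^q(A)}.$$
Put $X=X_4$. With $K_0$ the modified Bessel function, set
$$G(x,z)=\frac1{2\pi^2}\sum_{n\ge1}K_0(nr)\cos nz,\qquad \Gamma(r)=\frac1{2\pi}\int_{|y|<r}w(y)\,dy,$$
and define
$$U[w]=\Gamma(r)\Big(\frac{x^\perp}{r^2},1\Big)+\operatorname{curl}(G*\Omega). \tag{1.1}$$
By Lemma 1, this is the only helical, swirl-free, divergence-free field of polynomial growth whose curl is $\Omega$. The Euler equations reduce to
$$\partial_tw+\operatorname{div}(w\,\mathcal Bw)=0,\qquad \mathcal Bw=\big((U_1,U_2)+U_3x^\perp\big)\big|_{z=0},\quad U=U[w]. \tag{1.2}$$
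A *weak solution* on $[0,T]$ is a function $w\in L^\infty(0,T;X)$ that satisfies (1.2) and its initial condition in distributions. The equation in [GZ] is (1.2) written in a uniformly rotating frame; see Section 6.

**Theorem A (existence without decay).**

1. Every $w_0\in X$ has a global weak solution. Every weak solution is Lagrangian: $w(t)=w_0\circ\Phi_t^{-1}$, where $\Phi$ is the measure-preserving flow of $\mathcal Bw$. The field $U[w]$ solves the three-dimensional Euler equations.
2. If $1<q<4$ and $w_0\in X_q$, the Euler equations have a global distributional solution $U=U[w]\in L^\infty(0,\infty;L^2_{\rm loc}(D))$ with initial value $U[w_0]$ and $\|w(t)\|_{X_q}\le\|w_0\|_{X_q}$.

Let $\mu$ be the probability measure, on $\mathbb R^2$ or on $D$, with density proportional to $e^{-\rho}$. A *background* is a bounded radial function $f\in C^1(\mathbb R^2)$ with $\rho|\nabla f|$ bounded. The basic case is $f=0$. Given $w_0$ and $f$, put
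$$\Theta(p)=1+\|\rho\,(w_0-f)\|_{L^p(\mu)}.$$
Let $\mathcal Y$ be the set of $w_0\in X$ such that, for some background, $\Theta(p)$ is finite for all $p<\infty$ and
$$\int_4^\infty\frac{dp}{p\,\Theta(p)}=\infty. \tag{1.3}$$

**Theorem B (uniqueness and stability).** Let $w_0\in\mathcal Y$ and $T>0$.

1. There is exactly one weak solution $w$ on $[0,T]$ with datum $w_0$.
2. Let $\tilde w$ be any weak solution, and let $M>0$ bound $\|w_0\|_X$ and $\|\tilde w_0\|_X$. For a suitable absolute constant $C_1$,
$$\delta(t):=\frac{\|U[w(t)]-U[\tilde w(t)]\|^2_{L^2(\mu)}}{C_1M^2}\le e^{-4}.$$
Whenever $t\le T$ and $\delta(t)>0$,
$$\int_{\log(1/\delta(t))}^{\log(1/\delta(0))}\frac{dp}{p\,\Theta(Kp)}\le Ct, \tag{1.4}$$
where $C$ and $K$ depend only on $T,M,f$. If $\Theta$ is bounded, this gives $\delta(t)\le\delta(0)^{\exp(-C't)}$ with $C'=C\sup\Theta$.
3. Let $w_{0,n}$ be bounded in $X$ and converge to $w_0$ in distributions. Let $w_n$ be any weak solutions with these data. Then $U[w_n]\to U[w]$ in $C([0,T];L^2(\mu))$. If moreover $w_0\in L^p_m$ and $w_{0,n}\to w_0$ in $L^p_m$, where $1\le p<\infty$ and $m\in\mathbb R$, then
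$$\sup_{t\le T}\|w_n(t)-w(t)\|_{L^p_m}\to0.$$

**Corollary C (bounded and growing vorticity).** The class $\mathcal Y$ contains every $w_0$ such that, for some background $f$,
$$\rho|w_0-f|\le C\log(e+r).$$
One may add finitely many compactly supported singularities of size $\log\log(1/|x-x_0|)$.

In particular, let $U_0$ be helical, swirl-free, divergence-free and of polynomial growth, with $|\operatorname{curl}U_0|\le C\log(e+r)$. Then $U_0$ generates a global Euler flow. This flow is unique among helical swirl-free solutions of polynomial growth with bounded axial vorticity.

Thus bounded vorticity alone suffices for well-posedness. Taking $f=1$ gives data whose vorticity grows linearly. By comparison, the planar results for non-decaying bounded vorticity in [CK] and [EJ] require, respectively, velocity growth below $|x|^{1/2}$ and a discrete rotational symmetry.

**Corollary D (the unweighted class).** For $L>0$ let $\mathcal K_L=\{w_0\in L^1:|w_0|\le L\}$, a complete metric space under the $L^1$ distance.

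1. The set $\mathcal Y\cap\mathcal K_L$ contains a dense $G_\delta$ subset of $\mathcal K_L$. The previously known uniqueness class $L^1_1\cap L^\infty_1$ is meagre in $\mathcal K_L$.
2. For every $w_0\in L^\infty$, any two weak solutions with datum $w_0$ satisfy $\delta(t)\le e^{-c/t}$ on $(0,T]$, for some $c>0$.

All three parts of [GZ, Theorem 1.1] are therefore strengthened:

| | [GZ] | This paper |
|---|---|---|
| Data for Lagrangian existence | $L^1\cap L^\infty$ | $L^4+L^\infty$ |
| Data for uniqueness | $L^1_1\cap L^\infty_1$ | $\mathcal Y\supsetneq L^\infty_1$ |
| Competing solutions | $L^1_1\cap L^\infty_1$ | $L^4+L^\infty$ |
| Continuous dependence | qualitative, data bounded in $L^\infty_1$ | quantitative, data bounded in $L^4+L^\infty$ |

We do not prove uniqueness for *every* datum in $L^1\cap L^\infty$. For such data $\Theta(p)$ can grow like $p$, which is outside the range of (1.3). Even in the plane, the sharpness of Yudovich's condition is unresolved; see the discussion in [HQSZ].

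### Method and credit

The vertical mean of a helical velocity is explicit and has no radial component. The vertical mean of the pressure force is radial, so it drops out of every energy estimate with a radial weight. The remaining modes interact through an exponentially decaying kernel. This lets us use Yudovich's energy argument [Y] with the weight $e^{-\rho}$.

The splitting into mean and oscillating parts follows the treatment of planar flows in a cylinder by Afendikov–Mielke [AM] and Gallay–Slijepčević [GS]. The Bessel kernel is used in [BLN]. Uniformly localized Yudovich spaces are studied in [CS], and Baire-generic well-posedness of the planar equations in [Ga].

## 2. The Biot–Savart law

A bar denotes the mean in $z$. For $j\in\mathbb Z^2$, let $Q_j=(j+[0,1)^2)\times\mathbb T$ and $\rho_j=\rho(j)$. Let $Q_j^*$ be the union of $Q_j$ and its eight neighbours. We say that $F$ has *polynomial growth in $L^a$* if $\|F\|_{L^a(Q_j)}\le C\rho_j^N$ for some $C,N$; if $a$ is not specified, $a=1$. We write $(e_r,e_\theta,e_3)$ for the cylindrical frame and $U_r=U\cdot e_r$. Constants may depend on $q$, but never on $p$ or $j$.

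Expansion in Fourier series gives $\bar G=0$ and $-\Delta G=\delta_0(x,z)-\frac1{2\pi}\delta_0(x)$. Hence
$$G-\frac1{4\pi\sqrt{r^2+z^2}}-\frac{\log r}{4\pi^2}$$
is harmonic for $|z|<2\pi$. Also $|K_0(s)|+|K_0'(s)|\le Ce^{-s}$ for $s\ge1$. Therefore
$$|G|+|\nabla G|\le C\Big(1+\frac1r+\frac1{r^2+z^2}\Big)e^{-r},\qquad |z|\le\pi. \tag{2.1}$$
So convolution with $G$ is defined on functions of polynomial growth and on their distributional derivatives. It commutes with derivatives and satisfies $-\Delta(G*F)=F-\bar F$.

The right side of (2.1) is locally in $L^{4/3}$. Young's inequality on each pair of cells gives
$$\|\nabla G*F\|_{L^b(Q_j)}\le C\sum_ke^{-|j-k|}\|F\|_{L^a(Q_k)} \tag{2.2}$$
for $(a,b)=(1,1)$, $(4/3,2)$ and $(4,\infty)$.

We also use the interior Calderón–Zygmund estimate. If $\operatorname{div}W=0$, $c\in\mathbb R^3$ and $1<p<\infty$, then
$$\|\nabla W\|_{L^p(Q_j)}\le \frac{Cp^2}{p-1}\|\operatorname{curl}W\|_{L^p(Q_j^*)}+C\|W-c\|_{L^1(Q_j^*)}. \tag{2.3}$$
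This follows from the whole-space estimate, because on a ball $B$ the field $W-c$ differs from $\operatorname{curl}(-\Delta_{\mathbb R^3})^{-1}(1_B\operatorname{curl}W)$ by a harmonic field.

Finally, a helical field satisfies $\xi\cdot\nabla W=W\cdot\nabla\xi=(W_2,-W_1,0)$. Since $\operatorname{curl}\xi=-2e_3$, it follows that
$$\nabla(W\cdot\xi)=\xi\times\operatorname{curl}W. \tag{2.4}$$

**Lemma 1.** Let $\|w\|_{X_q}\le M$ and $U=U[w]$.

(a) $U$ is the unique helical, swirl-free, divergence-free field of polynomial growth with $\operatorname{curl}U=\Omega$. Moreover $\overline{U_r}=0$.

(b) For $1<p<\infty$,
$$\|\nabla U\|_{L^p(Q_j)}\le\frac{Cp^2}{p-1}\|\Omega\|_{L^p(Q_j^*)}+CM\rho_j .$$
In particular, $\|\nabla U\|_{L^q(Q_j)}\le CM\rho_j$.

(c) If $q=4$, then $|U_r|\le C_0M\rho$ and $|U|\le CM\rho^2$.

(d) If $w_n$ is bounded in $X_q$ and $w_n\to w$ in distributions, then $U[w_n]\to U[w]$ in $L^2_{\rm loc}$. If $q=4$, the convergence is locally uniform.

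*Proof.* Each horizontal slice of $Q_j$ has area one, so $\|\Omega\|_{L^q(Q_j)}\le CM\rho_j$. By (2.2), the second term in (1.1) is bounded by $CM\rho_j$ in $L^1(Q_j)$. When $q=4$, the same bound holds in $L^\infty(Q_j)$.

For the first term, we have $|\Gamma(r)|\le CM(r^{2-2/q}+r^2)$. The oscillation of $\Gamma$ on $Q_j^*$ is at most $CM\rho_j$, because the corresponding annulus has area at most $C\rho_j$. Thus
$$\|U-\Gamma(|j|)e_3\|_{L^1(Q_j^*)}\le CM\rho_j. \tag{2.5}$$
The first term in (1.1) equals $\bar U$ and has no radial component. This proves (c), polynomial growth, and $\overline{U_r}=0$.

Both terms in (1.1) are helical and divergence-free. Direct calculation gives $\operatorname{curl}\bar U=r^{-1}\Gamma'\xi=\bar\Omega$. There is no mass on the axis, since $\Gamma(0+)=0$. As $\operatorname{div}\Omega=0$, the curl of the second term is $\Omega-\bar\Omega$. Hence $\operatorname{curl}U=\Omega$. By (2.4), $U\cdot\xi$ is constant, and its vertical mean is $\bar U\cdot\xi=0$.

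The difference $W$ of two fields as in (a) is harmonic, so $W-\bar W=-G*\Delta W=0$. Thus $W$ is smooth, independent of $z$, rotation-equivariant, divergence-free and curl-free. This forces $W=ce_3$, and $W\cdot\xi=0$ gives $c=0$. This proves (a).

Part (b) follows from (2.3) and (2.5).

In (d), $w_n\rightharpoonup w$ in $L^q_{\rm loc}$. By (1.1) and the exponential decay in (2.1), $U[w_n]\to U[w]$ in distributions. Write $U[w_n](x,z)=R_zu_n(R_{-z}x)$. By (b) and (2.5), $u_n$ is bounded in $W^{1,q}_{\rm loc}(\mathbb R^2)$. This space embeds compactly in $L^2_{\rm loc}$ for $q>1$, and in $C_{\rm loc}$ for $q=4$. ∎

For $v=\mathcal Bw$ we have
$$U-U_3\xi=(R_zv(R_{-z}x),0). \tag{2.6}$$
Also $\operatorname{div}(h\xi)=0$ for every helical scalar $h$. Hence, for $w\in X$,
$$v\in W^{1,4}_{\rm loc},\qquad \operatorname{div}v=0,\qquad (v_r)^\sharp=U_r,\qquad |v\cdot\nabla\rho|\le C_0\|w\|_X\,\rho. \tag{2.7}$$

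## 3. Transport and existence

Call $v$ *$\kappa$-admissible* if $v\in L^\infty(0,T;W^{1,4}_{\rm loc}(\mathbb R^2))$, $\operatorname{div}v=0$, and $|v\cdot\nabla\rho|\le\kappa\rho$.

We use the following results of DiPerna and Lions [DL, Sections II–III]. They concern divergence-free fields in $L^\infty(0,T;W^{1,4})$ supported in a fixed ball.

* Such a field has an almost everywhere defined flow of measure-preserving bijections. Transport by this flow gives the unique $L^\infty_tL^4$ solution of the transport equation, and this solution belongs to $C_tL^4$.
* If such fields converge in $L^1_{t,x}$ to another such field, then the solutions with a fixed datum in $C_c$ converge in $C_tL^1$.
* If $u\in L^\infty_tL^4_{\rm loc}$ solves the equation in an open subset of $\mathbb R^2$ with datum $u_0$, then $|u|$ solves it there with datum $|u_0|$. This is the local commutator lemma.

**Lemma 2.** A $\kappa$-admissible field has an almost everywhere defined flow $\Phi_t$ of measure-preserving bijections, with
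$$e^{-\kappa|t-s|}\le\frac{\rho(\Phi_t(x))}{\rho(\Phi_s(x))}\le e^{\kappa|t-s|}. \tag{3.1}$$
For $u_0\in L^4_{\rm loc}$, the function $S(t)u_0=u_0\circ\Phi_t^{-1}$ is the only $L^\infty_tL^4_{\rm loc}$ solution of the transport equation. It belongs to $C_tL^4_{\rm loc}$.

If $v_n\to v$ in $L^1(0,T;L^1_{\rm loc})$ and all these fields are $\kappa$-admissible, then $S_n(t)\varphi\to S(t)\varphi$ in $C_tL^1$ for each $\varphi\in C_c$.

*Proof.* Write $v=\nabla^\perp\psi$, with $\psi$ of mean zero on the unit disc. Put $v^R=\nabla^\perp(\chi_R\psi)$, where $\chi_R\in C_c^\infty$ equals $1$ on $\{\rho\le R\}$. Let $\Phi^R$ be its flow. By Gronwall's inequality, a trajectory that meets $\{\rho<Re^{-\kappa T}\}$ stays in $\{\rho<R\}$ and satisfies (3.1).

Suppose $u$ and $u'$ solve the transport equation for $v$ in $\{\rho<R\}$, with the same datum there. Let $\zeta\ge0$ be smooth and nonincreasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Then
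$$(\partial_t+v\cdot\nabla)\,\zeta(e^{\kappa t}\rho/R)\le0.$$
Testing the equation for $|u-u'|$ with this function gives $u=u'$ on $\{\rho<Re^{-\kappa T}/2\}$.

Apply this first to truncated coordinate functions transported by $\Phi^R$ and $\Phi^{R'}$, where $R'>R$. It shows that the inverse flows agree on that set, so the flows patch together to a flow $\Phi$. Apply it next to an arbitrary solution and to its truncated datum transported by $\Phi^R$. This gives the representation formula and continuity in time.

For the last assertion, choose $R$ so large that $\operatorname{supp}\varphi\subset\{\rho<Re^{-\kappa T}\}$. By Poincaré's inequality, $v_n^R\to v^R$ in $L^1_{t,x}$, and the quoted stability result applies. ∎

By (2.7) and Lemma 2, every weak solution of (1.2) is Lagrangian. Consequently,
$$\|w(t)\|_{X_q}=\|w_0\|_{X_q},\qquad 1<q\le4, \tag{3.2}$$
and (3.1) holds with $\kappa=C_0\|w_0\|_X$. If $w_0\in L^\infty$, Lemma 1(b) gives $\|\nabla v\|_{L^p(B_R)}\le C_Rp$ for $p\ge4$. In that case $v$ is locally log-Lipschitz and $\Phi$ is its classical flow.

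**Existence for $w_0\in X$.** Fix $h>0$ and set $w^h(0)=w_0$. On each interval $[kh,(k+1)h]$, transport $w^h(kh)$ by the stationary field $\mathcal Bw^h(kh)$. Lemma 2 gives $\|w^h(t)\|_X=\|w_0\|_X$ for all $t$.

The velocities are locally bounded, uniformly in $h$ and $t$. Hence the functions $t\mapsto\int w^h(t)\varphi$ are uniformly Lipschitz for each test function $\varphi$. By Arzelà–Ascoli and a diagonal argument, along a sequence $h\to0$ both $w^h(t)$ and $w^h(h\lfloor t/h\rfloor)$ converge weakly in $L^4_{\rm loc}$ to the same $w(t)$, for every $t$. The limit satisfies $\|w(t)\|_X\le\|w_0\|_X$.

By Lemma 1(d), the velocities converge locally uniformly to $\mathcal Bw(t)$ for every $t$. Dominated convergence in time shows that $w$ is a global weak solution.

## 4. The momentum equation and a weighted energy estimate

**Lemma 3.** Let $w$ be a weak solution and $U=U[w]$. Then
$$\partial_tU+U\cdot\nabla U+\nabla P=\lambda(t,r)e_r,\qquad P=G*\operatorname{div}(U\cdot\nabla U), \tag{4.1}$$
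for some function $\lambda$. Each term has polynomial growth in $L^4$, uniformly in $t$.

*Proof.* The field $w^\sharp U$ is helical, so it commutes with $\xi$. The formula for the curl of a cross product therefore gives
$$\partial_t\Omega+\operatorname{curl}(\Omega\times U)=\big(\partial_tw^\sharp+\operatorname{div}(w^\sharp U)\big)\xi. \tag{4.2}$$
By (2.6), the vanishing of the right side is equivalent to (1.2).

Put $A=\Omega\times U$. By Lemma 1, both $A$ and $U\cdot\nabla U$ have polynomial growth in $L^4$. From (4.2),
$$\partial_t(U-\bar U)=-\operatorname{curl}\operatorname{curl}(G*A).$$
By (2.1) and interior $W^{2,4}$ estimates for the Laplacian, this field and $\nabla P$ have polynomial growth in $L^4$.

Let $\eta=e_\theta+re_3$, so that $\bar U=r^{-1}\Gamma\eta$. Testing (1.2) with radial functions gives $\partial_t\Gamma=-r\,\overline{w^\sharp U_r}$. Thus
$$\partial_t\bar U=-\overline{w^\sharp U_r}\;\eta,$$
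which also has polynomial growth in $L^4$.

Since $U\perp\xi$, we may write $U=U_re_r+\beta\eta$. We have $\xi\times e_r=\eta$ and $\xi\times\eta=-\rho^2e_r$. Therefore
$$\partial_t\bar U+\bar A=-\rho^2\,\overline{w^\sharp\beta}\;e_r .$$

Now let
$$F=\partial_tU+U\cdot\nabla U=\partial_tU+A+\tfrac12\nabla|U|^2 .$$
Vertical means of helical scalars are radial functions, so $\bar F=\lambda(t,r)e_r$. By (4.2), $\operatorname{curl}F=0$. Hence
$$F-\bar F=-\Delta(G*F)=-\nabla(G*\operatorname{div}F)=-\nabla P.\qquad∎$$

Since $\lambda e_r$ is a gradient, $U$ solves the Euler equations. This completes the proof of Theorem A(1).

**Proof of Theorem A(2).** Let $w_{0,n}=\max(-n,\min(w_0,n))$. Let $w_n$ be corresponding global weak solutions, and put $U_n=U[w_n]$. By (3.2), $\|w_n(t)\|_{X_q}\le\|w_0\|_{X_q}$. As in the proof of Lemma 1(d), $U_n$ is bounded in $L^\infty_tL^2_{\rm loc}$.

For $\varphi\in C_c^\infty(D)$, the Euler equations give
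$$\frac d{dt}\int w_n^\sharp\varphi=\int U_n\otimes U_n:\nabla\operatorname{curl}(\varphi e_3),$$
which is bounded uniformly in $n$ and $t$. Along a subsequence, $w_n(t)$ therefore converges in distributions to some $w(t)$ for every $t$. We have $w(0)=w_0$ and $\|w(t)\|_{X_q}\le\|w_0\|_{X_q}$.

By Lemma 1(d), $U_n(t)\to U[w(t)]$ in $L^2_{\rm loc}$. Dominated convergence in time lets us pass to the limit in the Euler equations, tested against compactly supported divergence-free fields. ∎

The next estimate is the key step. The second solution enters only through its conserved, unweighted norm.

**Proposition 4.** Let $w,\tilde w$ be weak solutions whose data have $X$ norm at most $M$. Put $U=U[w]$, $\tilde U=U[\tilde w]$, $V=U-\tilde U$ and $E=\int_D|V|^2d\mu$. Then $E$ is Lipschitz, and for almost every $t$,
$$E'\le\int_D\big(2|\nabla U|+CM\rho\big)|V|^2\,d\mu. \tag{4.3}$$

*Proof.* By Lemmas 1–3, $V$ is Lipschitz in time with values in $L^2(\mu)$, and
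$$\partial_tV+\tilde U\cdot\nabla V+V\cdot\nabla U+\nabla\Pi=(\lambda-\tilde\lambda)e_r,\qquad \Pi=P-\tilde P.$$
Multiply by $V$ and integrate against $\mu$. The right side contributes zero, because $\overline{V_r}=0$. All terms have polynomial growth, so we may integrate by parts to obtain
$$E'=-\int|V|^2\,\tilde U\cdot\nabla\rho\,d\mu-2\int(V\cdot\nabla U)\cdot V\,d\mu-2\int\Pi\,V\cdot\nabla\rho\,d\mu .$$
Lemma 1(c) gives $|\tilde U\cdot\nabla\rho|\le C_0M\rho$. It remains to estimate the pressure term.

Since the fields are divergence-free, $\operatorname{div}(\tilde U\cdot\nabla V)=\operatorname{div}(V\cdot\nabla\tilde U)$. Hence
$$\Pi=G*\operatorname{div}\big(V\cdot\nabla(U+\tilde U)\big).$$
By Hölder's inequality and Lemma 1(b),
$$\|V\cdot\nabla(U+\tilde U)\|_{L^{4/3}(Q_k)}\le CM\rho_k\|V\|_{L^2(Q_k)}.$$
Put $b_j=\rho_j^{1/2}e^{-\rho_j/2}\|V\|_{L^2(Q_j)}$. Using (2.2) and $|\rho_j-\rho_k|\le|j-k|$, we find
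$$\begin{aligned}
\int|\Pi||V|\,d\mu&\le CM\sum_{j,k}e^{-\rho_j}e^{-|j-k|}\rho_k\|V\|_{L^2(Q_j)}\|V\|_{L^2(Q_k)}\\
&\le CM\sum_{j,k}(1+|j-k|)^{1/2}e^{-|j-k|/2}\,b_jb_k\\
&\le CM\sum_jb_j^2\le CM\int\rho|V|^2\,d\mu .\qquad∎
\end{aligned}$$

## 5. Uniqueness and stability

The flow does not preserve $\mu$, so we must show that the condition on the datum propagates. We use the elementary bound $\|\rho\|_{L^p(\mu)}\le Cp$.

**Lemma 5.** Let $w$ be a weak solution with $\|w_0\|_X\le M$. Let $f$ be a background for which every $\Theta(p)$ is finite. Put $\kappa=C_0M$ and $K=2e^{\kappa T}$. Then
$$\|\nabla U[w(t)]\|_{L^p(\mu)}\le Cp\,\Theta(Kp)\qquad(p\ge4,\ t\le T),$$
where $C$ depends only on $T,M,f$.

*Proof.* Let $g=w-f$ and $v=\mathcal Bw$. Along almost every trajectory,
$$g(t,\Phi_t)=g_0-\int_0^t(v\cdot\nabla f)(s,\Phi_s)\,ds,\qquad \rho|v\cdot\nabla f|\le C|v_r|. \tag{5.1}$$
Define
$$m_t=\exp\big(-e^{\kappa(t-T)}\rho/p\big),\qquad N(t)=\|m_t\,\rho\,g(t)\|_{L^p(\mathbb R^2)}.$$
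By (3.1), $m_t(\Phi_t)$ is nonincreasing in $t$, and $\rho(\Phi_t)\le e^{\kappa T}\rho(\Phi_s)$.

Since $e^{-\kappa T}=2/K$, Hölder's inequality gives
$$N(0)^p\le\Big(\int|\rho g_0|^{Kp}e^{-\rho}dx\Big)^{1/K}\Big(\int e^{-\rho/(K-1)}dx\Big)^{1-1/K}.$$
Thus $N(0)\le C\Theta(Kp)$. Also $|g(t,\Phi_t)|\le|g_0|+2\|f\|_\infty$, so $N$ is bounded on $[0,T]$.

Multiply (5.1) by $(m_t\rho)(\Phi_t)$ and take $L^p$ norms. Since $\Phi$ preserves Lebesgue measure,
$$N(t)\le CN(0)+C\int_0^t\|m_sv_r(s)\|_{L^p}\,ds.$$
The field $f\xi$ is independent of $z$, so $G*(f\xi)=0$. Therefore
$$(v_r)^\sharp=e_r\cdot\operatorname{curl}\big(G*(g^\sharp\xi)\big).$$
Now $m_s(x)\le e^{|x-y|/4}m_s(y)$, and $e^{r/4}\nabla G\in L^1(D)$ by (2.1). Young's inequality gives $\|m_sv_r(s)\|_{L^p}\le CN(s)$, uniformly in $p$. By Gronwall's inequality,
$$\|\rho g(t)\|_{L^p(\mu)}\le CN(t)\le C\Theta(Kp).$$

Apply Lemma 1(b) to $g$, and take the $\ell^p$ norm in $j$ with weights $e^{-\rho_j}$. This gives
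$$\|\nabla U[g]\|_{L^p(\mu)}\le Cp\|\rho g\|_{L^p(\mu)}+C\|g\|_X\|\rho\|_{L^p(\mu)}\le Cp\,\Theta(Kp).$$
Finally, $U[f]$ consists only of the first term in (1.1), with $\Gamma'=rf$. Hence $|\nabla U[f]|\le C\|f\|_\infty\rho$, whose $L^p(\mu)$ norm is at most $Cp$. ∎

**Proof of Theorem B(1) and (2).** By Lemma 1(c), we can fix $C_1$ so that
$$\|V\|_{L^4(\mu)}^2\le e^{-4}C_1M^2.$$
Then $\delta=E/(C_1M^2)\le e^{-4}$. For $h\ge0$ and $p\ge4$, Hölder's inequality gives
$$\int h|V|^2d\mu\le\|h\|_{L^p(\mu)}\,E^{1-2/p}\,\|V\|_{L^4(\mu)}^{4/p}.$$
Together with Proposition 4 and Lemma 5, this shows that for almost every $t$,
$$\delta'\le Cp\,\Theta(Kp)\,\delta^{1-2/p}\qquad\text{for all }p\ge4.$$
Where $\delta>0$, choose $p=\ell:=\log(1/\delta)$. Then $\delta^{-2/p}=e^2$, so
$$-\ell'\le C\ell\,\Theta(K\ell).$$

Suppose $\delta(t)>0$. If $\delta$ has no zero in $[0,t]$, integration gives (1.4). Otherwise, integration from the last zero gives the stronger inequality
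$$\int_{\ell(t)}^\infty\frac{dp}{p\,\Theta(Kp)}\le Ct. \tag{5.2}$$
This proves (2). So far we have used only the finiteness of $\Theta$.

Under (1.3), the integral in (5.2) is infinite. Thus $\delta(0)=0$ forces $\delta\equiv0$, and taking the curl gives $w=\tilde w$. Together with Theorem A, this proves (1).

**Proof of Theorem B(3).** By Lemma 1(c) and (d), $U[w_{0,n}]\to U[w_0]$ in $L^2(\mu)$. Then (1.3) and (1.4) give $U[w_n]\to U[w]$ in $C([0,T];L^2(\mu))$.

Hence $\mathcal Bw_n\to\mathcal Bw$ in $L^1(0,T;L^1_{\rm loc})$, and these fields are $\kappa$-admissible with a common $\kappa$. By (3.1), the transport operators $S_n(t)$ and $S(t)$ have norm at most $e^{|m|\kappa T}$ on $L^p_m$. For $\varphi\in C_c$,
$$\begin{aligned}
\|w_n(t)-w(t)\|_{L^p_m}\le{}& e^{|m|\kappa T}\big(\|w_{0,n}-\varphi\|_{L^p_m}+\|w_0-\varphi\|_{L^p_m}\big)\\
&+\|S_n(t)\varphi-S(t)\varphi\|_{L^p_m}.
\end{aligned}$$
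The functions in the last term are uniformly bounded and supported in a fixed ball. By Lemma 2, that term tends to zero uniformly in $t$. Density of $C_c$ in $L^p_m$ finishes the proof. ∎

## 6. Consequences

**Proof of Corollary C.** For $h\ge0$,
$$\log(e+h)\le\log(e+p)+h/p.$$
Both $h=r$ and $h=\big|\log|x-x_0|\big|$ satisfy $\|h\|_{L^p(\mu)}\le Cp$. The stated data therefore belong to $X$ and have $\Theta(p)\le C\log p$, which implies (1.3).

For the three-dimensional statement, (2.4) shows that the curl of a helical swirl-free field has the form $w^\sharp\xi$. By Lemma 1(a), $U_0=U[w_0]$ with $w_0\in\mathcal Y\cap L^\infty$. By the same lemma, any competing solution equals $U[w(t)]$, where $w$ is its axial vorticity. Taking the curl of the Euler equations and using (4.2) shows that $w$ solves (1.2). Theorems A and B now apply. ∎

**Proof of Corollary D.** Take $f=0$ and set
$$I_N(w_0)=\int_4^N\frac{dp}{p\,\Theta(p)}.$$
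By dominated convergence, $I_N$ is continuous on $\mathcal K_L$. The set where (1.3) holds with $f=0$ is $\bigcap_k\bigcup_N\{I_N>k\}$, which is a $G_\delta$. It contains all compactly supported elements of $\mathcal K_L$, so it is dense.

Each set $\{w_0\in\mathcal K_L:\rho|w_0|\le n\}$ is closed. It has empty interior, since one can redefine $w_0$ to equal $L$ on an arbitrarily small, distant disc. Hence $L^\infty_1\cap\mathcal K_L$ is meagre. This proves (1).

For bounded $w_0$ we have $\Theta(p)\le Cp$. If $\delta(0)=0$ and $\delta(t)>0$, then (5.2) gives $1/\ell(t)\le Ct$. This proves (2). ∎

**Relation to the formulation of Guo and Zhao.** They define the planar velocity $Hw$ as in (1.2), but from the field $U^{BS}$ given by the Biot–Savart integral over $\mathbb R^3$. We claim that for $w\in L^1\cap L^\infty$,
$$Hw=\mathcal Bw-\gamma x^\perp,\qquad \gamma=\frac1{2\pi}\int_{\mathbb R^2} w. \tag{6.1}$$

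If $w$ has compact support, then $U^{BS}$ and $U[w]-\gamma e_3$ have the same divergence and curl, and both tend to zero as $r\to\infty$. They coincide by Liouville's theorem, which gives (6.1).

For general $w$, apply this to $w1_{\{r<n\}}$ and let $n\to\infty$. The right side converges by Lemma 1(d). The left side converges by the kernel bound of [GZ, Section 3.1],
$$|H(x,y)|\le C\rho(x)^2\big(1+|x-y|^{-1}\big).$$

Now let $w\in L^\infty(0,T;L^1\cap L^\infty)$ solve $\partial_tw+Hw\cdot\nabla w=0$. By (6.1), the field $Hw$ is admissible, so Lemma 2 shows that $\gamma$ is constant in time. Since $\mathcal B$ commutes with rotations, $w(t,R_{\gamma t}x)$ solves (1.2). The converse holds in the same way.

Rotations act isometrically and strongly continuously on $L^p_m$ for $p<\infty$, and $\gamma$ depends continuously on $w_0\in L^1$. Hence, for data in $\mathcal Y\cap L^1\cap L^\infty$, uniqueness and continuous dependence in $L^1_m$, $m\ge0$, also hold for their equation. In particular, [GZ, Theorem 1.1] is a special case of Theorems A and B.
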